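\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\cld}{{\mathcal D}}
\newcommand{\cle}{{\mathcal E}}
\newcommand{\clk}{{\mathcal K}}
\newcommand{\cll}{{\mathcal L}}
\newcommand{\clm}{{\mathcal M}}
\newcommand{\clp}{{\mathcal P}}
\newcommand{\clw}{{\mathcal W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ee}[Tm]{Example}

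\title{On the Szeg\H{o} condition for matrix canonical systems and matrix
string equations: extremal formulas and a local criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonical systems of arbitrary size whose spectral densities have a convergent
logarithmic integral are characterized in terms of their Hamiltonians. The
entropy of the Weyl function is shown to be equal to the minimum of an explicit
energy and to the supremum in a dual problem. When the travel times are infinite,
it is also comparable to a sum of local terms, with constants independent of the
size of the system. No smoothness of the Hamiltonian and no separation of the
wave velocities is required. For real $2\times 2$ Hamiltonians, the theorem of
Bessonov and Denisov follows. For matrix strings with arbitrary mass
distributions, the entropy is given by a one-line variational formula. Examples
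show that the natural matrix analogs of the scalar criterion fail in the presence
of several velocities. An appendix is devoted to the exponential type of the
fundamental solution.
\end{abstract}

\section{Introduction}\label{intro}

Let $m_1,m_2\in\BN$ and $m=m_1+m_2$. We study canonical systems
\begin{align}\label{1.1}
w'(x,\la)=\I\la jH(x)w(x,\la),\quad H(x)\geq 0,\quad
j:=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix}
\end{align}
on the semi-axis $x\geq0$, where the $m\times m$ Hamiltonian $H$ is locally
summable. Dirac systems and matrix Schr\"odinger and string equations can all be
written in this form (see \cite{ArD,S20,SaSaR,SaL2}). Our only further assumption
is that the system is \emph{definite}:
\begin{align}\label{1.2}
\int_0^rH(x)\,dx>0\quad\text{for some } r>0.
\end{align}
Let $W(x,\la)$ be the fundamental solution of \eqref{1.1} with $W(0,\la)=I_m$.
An $m_2\times m_1$ matrix function $\vp$, holomorphic in the upper half-plane
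$\BC_+$, is called a \emph{Weyl function} if
\begin{align}\label{1.3}
\psi(x,\la)^*j\psi(x,\la)\geq0\quad(x\geq 0,\ \la\in\BC_+),\qquad
\psi(x,\la):=W(x,\la)\begin{bmatrix}I_{m_1}\\ \vp(\la)\end{bmatrix}.
\end{align}
In other words, $\vp$ belongs to all the Weyl disks (cf.\ \cite[Appendix A]{S20}).
Weyl functions exist and satisfy $\|\vp(\la)\|<1$ in $\BC_+$. The \emph{entropy}
of $\vp$ is
\begin{align}\label{1.4}
\clk(\vp):=\ln\det\big(I-\vp(\I)^*\vp(\I)\big)
-\frac1\pi\int_{\BR}\frac{\ln\det\big(I-\vp(t)^*\vp(t)\big)}{1+t^2}\,dt ,
\end{align}
and $\clk(H)$ denotes the infimum of $\clk(\vp)$ over all Weyl functions. In the
limit point case, that is, when the Weyl function is unique, $\clk(H)=\clk(\vp)$.

If $m_1=m_2$, the measure $d\mu$ in the Herglotz representation of
$\I(I-\vp)(I+\vp)^{-1}$ is a spectral measure of the system, and
$\clk(\vp)<\infty$ is equivalent to the \emph{Szeg\H{o} condition}
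\begin{align}\label{1.5}
\int_{\BR}\frac{\ln\det\mu'(t)}{1+t^2}\,dt>-\infty .
\end{align}
It implies that the absolutely continuous spectrum has maximal multiplicity on
the whole axis, and it is the basic condition of multivariate prediction theory
\cite{WM}.

The problem of recognizing \eqref{1.5} from the coefficients of the equation goes
back to M.G.~Krein \cite{Kr45} (see also \cite{DM}). Discrete matrix systems are
well understood \cite{DKS,DGK}, and for Krein systems square summability of the
coefficient is sufficient \cite{Kr55,SaL00}. The general scalar problem was
solved by R.~Bessonov and S.~Denisov, first for strings \cite{BD1} and then for
all real $2\times2$ Hamiltonians \cite{BD2}. Its dynamical meaning is explained in
\cite{BD3}, and related sum rules are obtained in \cite{DEY,EK}. In our notation,
their theorem concerns the case $m_1=m_2=1$, $\tr(jH)=0$, $H\notin L_1(0,\infty)$.
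It states that \eqref{1.5} holds if and only if
$\sqrt{\det H}\notin L_1(0,\infty)$ and
\begin{align}\label{1.6}
\sum_{k\geq0}\Big(\det\int_{x_k}^{x_{k+2}}H(x)\,dx-4\Big)<\infty,\qquad
\text{where}\quad\int_0^{x_k}\sqrt{\det H(x)}\,dx=k .
\end{align}
We are not aware of an earlier characterization for general Hamiltonians of size
$m>2$.

The new difficulty for $m>2$ is the presence of several velocities. Let
$c_1(x)\geq\ldots\geq c_m(x)$ be the moduli of the eigenvalues of $jH(x)$. They are
the reciprocals of the velocities of the dynamical canonical system
$H\,\partial_t{\mathcal Y}=j\,\partial_x{\mathcal Y}$, and so their integrals are
travel times. We put
\begin{align}\label{1.7}
\tau(x):=c_1(x)+\ldots+c_m(x),\qquad c(x):=c_m(x).
\end{align}
In \eqref{1.6} there is a single travel time, which fixes the scale of averaging.
The matrix strings corresponding to the systems studied by A.~Sakhnovich in
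\cite{S20,S21} also have a single velocity. In general, however, the ratio
$c_1/c_m$ is unbounded and the corresponding directions rotate, so that there is
no common scale.

We avoid the choice of a scale by means of an exact formula. The main result,
Theorem \ref{TmMain}, states that for every definite system
\begin{align}\label{1.8}
\clk(H)=\inf\ \frac12\int_0^\infty\Big(\tr\big(U^*HU+F^*HF+F^{-1}jHjF^{-*}\big)
-2\tau\Big)dx,
\end{align}
where $F(x)$ runs over invertible $m\times m$ matrix functions and $jF'=HU$. The
integrand is nonnegative, and so the Szeg\H{o} condition can be verified with one
test function. A dual formula gives lower bounds in the same way.

The formula \eqref{1.8} can be localized. For $\Delta=[r,s]$, put
$W_\Delta:=W(s,\I)W(r,\I)^{-1}$, let $\nu_1,\ldots,\nu_m$ be the eigenvalues of
$jW_\Delta^*jW_\Delta$ (the square of the Potapov modulus \cite{Pot} of
$W_\Delta$), and set
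\begin{align}\label{1.9}
\ve(\Delta):=\frac12\sum_{l=1}^m\big|\ln|\nu_l|\big|-\int_\Delta\tau(x)\,dx .
\end{align}
Then $\ve([0,r])$ increases to $\clk(H)$ as $r\to\infty$. If
$c\notin L_1(0,\infty)$ and $\int_0^{x_k}c\,dx=k$, then (Theorem \ref{TmLoc})
\begin{align}\label{1.10}
\frac12\sum_{k\geq0}\ve([x_k,x_{k+2}])\leq\clk(H)\leq7\sum_{k\geq0}\ve([x_k,x_{k+2}]).
\end{align}
Thus, a criterion of the type \eqref{1.6} holds in every dimension once the
integral of $H$ is replaced by the multiplicative integral $W_\Delta$. The ordinary
integral may be used when the travel times are comparable, which gives a short
proof of \eqref{1.6}. It may not be used in general.

For a matrix string $-y''=\la My$ with $dM=\rho\,dx+dM_s$, the entropy equals
\begin{align}\label{1.11}
\inf_F\Big\{\int_0^\infty\Big(\|F'\|_2^2+\big\|F^{-1}-F^*\rho^{1/2}\big\|_2^2\Big)dx
+\int_{[0,\infty)}\tr\big(F^*dM_s\,F\big)\Big\}.
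\end{align}
The exact formulas \eqref{1.8} and \eqref{1.11} appear to be new even in the scalar
case.

The extremal problems are studied in Section \ref{Ext} by the Riccati equation
technique of linear-quadratic control \cite{BLW}. They are connected with the
entropy in Section \ref{Ent}. Section \ref{Loc} contains the local criterion,
Section \ref{Str} deals with strings, and explicit criteria and examples are
collected in Section \ref{Ex}. A classical formula for the exponential type is
proved, for completeness, in Appendix \ref{Type}.

We write $\BR_+=[0,\infty)$ and $F^{-*}=(F^*)^{-1}$. The operator norm of a matrix
is denoted by $\|\cdot\|$ and the Hilbert--Schmidt norm by $\|\cdot\|_2$. The
inequality $S>0$ means that $S$ is positive definite. We put
$\clp[g]=\pi^{-1}\int_\BR g(t)(1+t^2)^{-1}dt$. Differential equations and
inequalities between summable functions hold almost everywhere.

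\section{Two dual extremal problems}\label{Ext}

{\bf 1.} The Hamiltonian enters our formulas through the pair $a=jHj$, $b=H$.
Strings lead to other pairs, and so we consider arbitrary ones. For $n\times n$
matrices $a,b\geq0$, let $\tau(a,b)$ be the sum and $c(a,b)$ the smallest of the
singular values of $a^{1/2}b^{1/2}$. For $a=jHj$ and $b=H$, this agrees with
\eqref{1.7}. For $S>0$, put
\begin{align}\label{2.1}
V(S)=V(S;a,b):=\tfrac12\tr\big(bS+aS^{-1}\big)-\tau(a,b).
\end{align}
By the polar decomposition, $\tr(b^{1/2}a^{1/2}O)=\tau(a,b)$ for some unitary $O$.
With $X=b^{1/2}$, $Z=a^{1/2}O$ and $S=FF^*$, we have
\begin{align}\label{2.2}
2V(S)=\big\|F^*X-F^{-1}Z\big\|_2^2=\big\|S^{-1/2}(SX-Z)\big\|_2^2\geq0 .
\end{align}
If $b=RaR$ with $R>0$, then $a^{1/2}ba^{1/2}=(a^{1/2}Ra^{1/2})^2$. Hence,
\begin{align}\label{2.3}
\tau(a,RaR)=\tr(aR),\qquad V(R^{-1};a,RaR)=0 .
\end{align}
Such an $R$ exists whenever $a,b>0$. (This extremal property of $\tau$ is well
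known \cite{Alb,BJL}.)

From now on, $a(x)\geq0$ and $b(x)\geq0$ are locally summable on $\BR_+$, and
$\tau$, $c$, $V$ are evaluated at $a(x)$, $b(x)$. The pair $\{a,b\}$ is called
\emph{definite on} a compact interval $\Delta$ if $\int_\Delta a\,dx>0$ and
$\int_\Delta b\,dx>0$. It is called \emph{definite} if this holds on some $[0,r]$.

\begin{Dn}\label{DnED}
Let $\Delta$ be a compact interval or $\BR_+$.

(a) A pair $(F,U)$ of $n\times n$ matrix functions on $\Delta$ is
\emph{admissible} if $F$ is invertible and locally absolutely continuous, $U$ is
measurable, $\tr(U^*aU)$ is locally summable, and $F'=aU$. We set
\begin{align}\label{2.4}
\cll:=\tfrac12\tr(U^*aU)+V(FF^*)\geq0,\qquad
\cle(\Delta):=\inf_{(F,U)}\int_\Delta\cll\,dx .
\end{align}

(b) An absolutely continuous matrix function $P=P^*$ is \emph{admissible} if it
vanishes at both ends of $\Delta$ (at $x=0$ and for all large $x$ if
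$\Delta=\BR_+$), and $b_P:=b-P'-PaP\geq0$. We set
\begin{align}\label{2.5}
\cld(\Delta):=\sup_P\int_\Delta\big(\tau(a,b_P)-\tau(a,b)\big)dx .
\end{align}
\end{Dn}

Let $(F,U)$ be admissible, $S=FF^*$, and let $P=P^*$ be locally absolutely
continuous. Since $(\tr PS)'=\tr(P'S)+2\Re\tr(F^*PaU)$, we obtain
\begin{align}\label{2.6}
2\cll+2\tau(a,b)=\big\|a^{1/2}(U-PF)\big\|_2^2+\tr\big(b_PS+aS^{-1}\big)+(\tr PS)'.
\end{align}
For admissible $P$, the middle term is at least $2\tau(a,b_P)$ by \eqref{2.2}.
Integration gives
\begin{align}\label{2.7}
\cld(\Delta)\leq\cle(\Delta).
\end{align}

{\bf 2.} The extremals are built from positive definite solutions of the Riccati
equations
\begin{align}\label{2.8}
G'=GaG-b,\qquad \wh G'=b-\wh Ga\wh G .
\end{align}
The inverses $G^{-1}$ and $\wh G^{-1}$ satisfy the same equations with $a$ and $b$
interchanged. In particular, $\wh G'\leq b$ and $(\wh G^{-1})'\leq a$. Therefore,
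a solution $\wh G$ with $\wh G(0)>0$ exists and is positive definite on all of
$\BR_+$.

\begin{La}\label{LaCal}
Let $G>0$ and $\wh G>0$ satisfy \eqref{2.8} on $\Delta$. Put
\[
R=\tfrac12(\wh G+G),\quad P=\tfrac12(\wh G-G),\quad S=R^{-1},\quad
D=\tr(GS)-\ln\det(GS)-n .
\]
Then $b_P=RaR$, $D\geq0$, and $D=0$ at the points where $G=\wh G$. Moreover, there
is an admissible pair $(F,U)$ with $FF^*=S$ such that
\begin{align}\label{2.9}
\cll=\tau(a,b_P)-\tau(a,b)+\tfrac12(\tr PS)'=V(G^{-1})-\tfrac12D'.
\end{align}
\end{La}

\begin{proof}
Equations \eqref{2.8} give $P'=b-RaR-PaP$ and $R'=-RaP-PaR$. Thus, $b_P=RaR$ and
$S'=aPS+SPa$. The properties of $D$ hold because the eigenvalues of $GS$ are
positive.

Let $F$ solve $F'=aPF$ with $F=S^{1/2}$ at the left end of $\Delta$, and put
$U=PF$. Then $FF^*$ and $S$ solve the same linear equation with the same initial
value, and so $FF^*=S$. The first equality in \eqref{2.9} follows from \eqref{2.6}
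and \eqref{2.3}. Next,
\[
\big(\ln\det(GS)\big)'=\tr(aG-bG^{-1})+2\tr(aP),
\]
which yields $\tr(aR)-\tau(a,b)=V(G^{-1})+\frac12\big(\ln\det(GS)\big)'$. Since
$\tr(PS)=n-\tr(GS)$, the second equality follows.
\end{proof}

Let $\Delta=[0,r]$ (other compact intervals are reduced to this one by a shift).
Extend $a$ and $b$ from $\Delta$ to even $2r$-periodic functions, and let $\clm$ be
the monodromy matrix, over $[0,2r]$, of the system
\begin{align}\label{2.10}
u'=-av,\qquad v'=-bu .
\end{align}

\begin{Pn}\label{PnPer}
Let $\{a,b\}$ be definite on a compact interval $\Delta$. Then \eqref{2.8} has
exactly one pair of positive definite solutions $G$, $\wh G$ on $\Delta$ that
coincide at both ends of $\Delta$. The infimum in \eqref{2.4} is attained, and
\begin{align}\label{2.11}
\cle(\Delta)=\cld(\Delta)=\int_\Delta V(G^{-1})\,dx
=-\frac12\sum_{|\nu|<1}\ln|\nu|-\int_\Delta\tau\,dx,
\end{align}
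where $\nu$ runs over the eigenvalues of $\clm$, counted with multiplicity.
\end{Pn}

\begin{proof}
The pairs in question correspond, via $\wh G(x)=G(-x)$, to the positive definite
$2r$-periodic solutions $G$ of the first equation in \eqref{2.8}. For solutions of
\eqref{2.10}, the form $u_1^*v_2-v_1^*u_2$ is constant and
\[
(\Re\,u^*v)'=-v^*av-u^*bu .
\]
If $\Re\,u^*v$ does not decrease over a period, then $av=bu=0$, so that $u$ and $v$
are constant, and they vanish by definiteness. Hence, $\clm$ has no eigenvalues on
the unit circle. Furthermore, $\Re\,u^*v$ is everywhere positive for nontrivial
solutions decaying at $+\infty$, and negative for those decaying at $-\infty$.
This form has signature $(n,n)$, and so both spaces of solutions have
dimension $n$.

Consequently, the solutions decaying at $+\infty$ are given by a relation
$v(x)=G(x)u(x)$ with a periodic $G$. The constant form vanishes on them, whence
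$G=G^*>0$, and \eqref{2.10} gives $G'=GaG-b$. Conversely, let $G>0$ be a periodic
solution. The vectors $(u,G(0)u)$ form an $n$-dimensional $\clm$-invariant
subspace on which $\Re\,u^*v$ is positive. The eigenvalues of $\clm$ on this
subspace lie in the unit disk, which proves uniqueness.

Now apply Lemma \ref{LaCal}. Both $P$ and $D$ vanish at the ends of $\Delta$.
Integrating \eqref{2.9}, we get
\[
\cle(\Delta)\leq\int_\Delta\cll\,dx=\int_\Delta V(G^{-1})\,dx
=\int_\Delta\big(\tr(aR)-\tau\big)dx\leq\cld(\Delta).
\]
By \eqref{2.7}, equality holds throughout. Finally, Liouville's formula for
$u'=-aGu$ shows that
\[
\sum_{|\nu|<1}\ln|\nu|=-\int_{-r}^r\tr(aG)\,dx=-2\int_0^r\tr(aR)\,dx. \qedhere
\]
\end{proof}

\begin{Tm}\label{TmDual}
Let $\{a,b\}$ be definite. Then $\cle([0,r])$ is nondecreasing in $r$, and
\begin{align}\label{2.12}
\cle(\BR_+)=\cld(\BR_+)=\lim_{r\to\infty}\cle([0,r]).
\end{align}
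If this value is finite, the infimum $\cle(\BR_+)$ is attained. Every solution
$G>0$ of the first equation in \eqref{2.8} on $\BR_+$ satisfies
\begin{align}\label{2.13}
\cle(\BR_+)\leq\int_0^\infty V(G^{-1})\,dx .
\end{align}
\end{Tm}

\begin{proof}
Given $G$, take $\wh G$ with $\wh G(0)=G(0)$. For the pair $(F,U)$ from Lemma
\ref{LaCal}, we have $\int_0^r\cll\,dx=\int_0^rV(G^{-1})\,dx-\frac12D(r)$. This
proves \eqref{2.13}.

Monotonicity is clear from $\cll\geq0$. Denote the limit in \eqref{2.12} by
$\cle_\infty$. Extending $P$ by zero and using \eqref{2.11} and \eqref{2.7}, we see
that $\cle_\infty\leq\cld(\BR_+)\leq\cle(\BR_+)$.

Assume that $\cle_\infty<\infty$. Let the pair be definite on $[0,r_0]$, and let
$G_r$ be the solution $G$ from Proposition \ref{PnPer} for $[0,r]$. Put
$g_r=\tr(aG_r+bG_r^{-1})$. By \eqref{2.11},
\[
\int_0^sg_r\,dx\leq C_s:=2\cle_\infty+2\int_0^s\tau\,dx\qquad(r_0\leq s\leq r).
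\]
The Riccati equation gives $-g_rG_r\leq G_r'\leq g_rG_r$, and so
\[
\E^{-C_s}G_r(0)\leq G_r(x)\leq\E^{C_s}G_r(0)\qquad(0\leq x\leq s).
\]
It follows that $\tr\big(G_r(0)\int_0^{r_0}a\,dx\big)$ and
$\tr\big(G_r(0)^{-1}\int_0^{r_0}b\,dx\big)$ are bounded in $r$. Therefore, the
functions $G_r^{\pm1}$ are uniformly bounded on each $[0,s]$, and they are
equicontinuous there by \eqref{2.8}. A subsequence converges locally uniformly to
a solution $G>0$ on $\BR_+$, and $\int_0^\infty V(G^{-1})\,dx\leq\cle_\infty$ by
Fatou's lemma. The pair $(F,U)$ constructed from this $G$ at the beginning of the
proof satisfies $\int_0^\infty\cll\,dx\leq\cle_\infty$.
\end{proof}

\section{Entropy of canonical systems}\label{Ent}

{\bf 1.} In this section, $a=jHj$ and $b=H$. We start with two standard facts.

\begin{La}\label{LaSchur}
{\rm(i)} Let $\vp$ and $\vp_k$ be holomorphic and contractive in $\BC_+$, and
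strictly contractive at $\I$. Then $\clk(\vp)\in[0,\infty]$. If $\vp_k\to\vp$
locally uniformly, then $\clk(\vp)\leq\liminf\clk(\vp_k)$.

{\rm(ii)} If a square matrix function $T$ is holomorphic and $\|T\|<1$ in $\BC_+$,
then $\ln|\det(I+T(\I))|=\clp\big[\ln|\det(I+T)|\big]$, and the integral converges
absolutely.
\end{La}

\begin{proof}
Map $\BC_+$ onto the unit disk so that $\I$ goes to $0$. Then $\clp$ becomes the
mean over the unit circle. The function $\Phi(T)=-\ln\det(I-T^*T)$ is convex and
continuous, with values in $[0,\infty]$, on the set of contractions. By Poisson's
formula and Jensen's inequality, the mean of $\Phi(\vp_k)$ over the circle of
radius $s\in[0,1)$ does not exceed $\clp[\Phi(\vp_k)]$, and the same is true for
$\vp$. The case $s=0$ gives $\clk\geq0$. Semicontinuity follows by Fatou's lemma if
we let first $k\to\infty$ and then $s\to1$.

In (ii), the holomorphic function $\tr\ln(I+T)$ has bounded imaginary part. Hence,
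it belongs to the Hardy space $H^2$ of the disk.
\end{proof}

Put $\clw(x,\la)=W(x,\la)^{-1}$, and let $\clw_{ik}$ be its blocks corresponding
to those of $j$. By \eqref{1.1},
\begin{align}\label{3.1}
(W^*jW)'=-2\Im(\la)\,W^*HW,\qquad(\clw j\clw^*)'=2\Im(\la)\,\clw jHj\clw^* .
\end{align}
Thus, $\clw_{11}\clw_{11}^*\geq I+\clw_{12}\clw_{12}^*$ for $\Im(\la)\geq0$. In
particular, $|\det\clw_{11}|\geq1$ and $\|\clw_{11}^{-1}\clw_{12}\|<1$ there.

Fix $r>0$ and a holomorphic contractive $m_2\times m_1$ matrix function $\chi$.
With $\clw=\clw(r,\la)$, set
\begin{align}\label{3.2}
\vp=(\clw_{21}+\clw_{22}\chi)(\clw_{11}+\clw_{12}\chi)^{-1}.
\end{align}
Define $\psi$ as in \eqref{1.3}, and put $Q=\psi^*j\psi$. Then
\begin{align}\label{3.3}
\psi(r,\la)=\begin{bmatrix}I\\ \chi\end{bmatrix}(\clw_{11}+\clw_{12}\chi)^{-1},
\qquad Q'=-2\Im(\la)\,\psi^*H\psi .
\end{align}
Hence, $Q(x,\la)\geq0$ for $x\leq r$, and $\vp$ is contractive. By Montel's
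theorem, any family of such functions with $r\to\infty$ has limit points, and
these are Weyl functions. Conversely, if $\vp$ is a Weyl function, then the upper
block $\psi_1$ of $\psi$ is invertible, and \eqref{3.2} holds for each $r$ with the
contractive $\chi=\psi_2(r,\cdot)\psi_1(r,\cdot)^{-1}$. In both cases,
\begin{align}\label{3.4}
I-\vp^*\vp\geq2\Im(\la)\int_0^r\psi^*H\psi\,dx .
\end{align}
A solution annihilated by $H$ is constant. Therefore, the right-hand side is
positive definite for $\la\in\BC_+$ and $r$ as in \eqref{1.2}.

\begin{Rk}\label{RkLP}
Suppose that two Weyl functions differ at some $\la\in\BC_+$. Taking the
difference of the corresponding solutions and using \eqref{3.4} and \eqref{3.1},
we find a vector solution $w$ such that
\begin{align}\label{3.5}
\int_0^\infty w^*Hw\,dx<\infty,\qquad w(x)^*jw(x)\leq-1\quad(x\geq0).
\end{align}
Since $w^*Hw\geq c\,|w^*jw|$, this is impossible if $c\notin L_1(\BR_+)$. Thus, the
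Weyl function is unique in that case (cf.\ \cite{LM}).
\end{Rk}

{\bf 2.} To each $m\times m_1$ matrix $\psi$ with $Q=\psi^*j\psi>0$, we assign
\begin{align}\label{3.6}
G=j(2\Pi-I),\qquad\Pi:=\psi Q^{-1}\psi^*j .
\end{align}
Here, $\Pi$ is the $j$-orthogonal projector onto the range of $\psi$, which is a
maximal $j$-positive subspace. It follows that
\begin{align}\label{3.7}
G>0,\qquad GjG=j,\qquad G^{-1}=jGj=2\psi Q^{-1}\psi^*-j .
\end{align}
Conversely, let $G>0$ and $GjG=j$. Then $jG$ is an involution. Its eigenspaces are
$j$-orthogonal, and $j$ is positive on the first and negative on the second. Hence,
$G$ has the form \eqref{3.6} with $\psi=\begin{bmatrix}I&\chi^*\end{bmatrix}^*$ for
a constant strict contraction $\chi$.

Now let $\psi(x)=\psi(x,\I)$, so that $\psi'=-jH\psi$, and assume that $Q>0$. The
matrix function $N=\psi Q^{-1}\psi^*$ satisfies $N'=2NHN-jHN-NHj$. In view of
\eqref{3.7}, this means that $(G^{-1})'=G^{-1}HG^{-1}-jHj$. That is, $G$ solves the
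first equation in \eqref{2.8}. Moreover,
\begin{align}\label{3.8}
-(\ln\det Q)'=2\tr(HN)=V(G^{-1})+\tau+\tr(jH),
\end{align}
because $V(G^{-1})=\tr(HG^{-1})-\tau$ by \eqref{3.7}.

The next proposition is a matrix version of the step-by-step sum rules in
\cite{BD2,DEY}. It is also close to the entropy formulas of D.Z.~Arov and
M.G.~Krein \cite{AK}.

\begin{Pn}\label{PnSum}
Let $\vp$ be given by \eqref{3.2}, where $\|\chi(\I)\|<1$, and let $G(x)$
correspond to $\psi(x,\I)$ via \eqref{3.6}. Then
\begin{align}\label{3.9}
\clk(\vp)=\clk(\chi)+\int_0^rV(G^{-1})\,dx .
\end{align}
\end{Pn}

\begin{proof}
By \eqref{3.3}, $Q(x,\I)>0$ on $[0,r]$. Put $f=\det(\clw_{11}+\clw_{12}\chi)$.
Since $Q(0,\la)=I-\vp^*\vp$, relations \eqref{3.3} and \eqref{3.8} give at $\la=\I$
\begin{align}\nonumber
\ln\det(I-\vp^*\vp)={}&\ln\det(I-\chi^*\chi)-2\ln|f|\\
&+\int_0^r\big(V(G^{-1})+\tau+\tr(jH)\big)dx.\label{3.10}
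\end{align}
For real $\la$, the matrix $W(r,\la)$ is $j$-unitary. Hence, almost everywhere on
$\BR$,
\begin{align}\label{3.11}
\ln\det(I-\vp^*\vp)=\ln\det(I-\chi^*\chi)-2\ln|f| .
\end{align}
The function $\ln|\det\clw_{11}|$ is nonnegative and harmonic in $\BC_+$, and
continuous up to $\BR$. Therefore, it is the sum of the Poisson integral of its
boundary values and of a term $\alpha\Im(\la)$. According to Proposition
\ref{PnType}, $2\alpha=\int_0^r(\tau+\tr(jH))\,dx$. Applying Lemma
\ref{LaSchur}(ii) to $T=\clw_{11}^{-1}\clw_{12}\chi$, we obtain
\[
\ln|f(\I)|-\clp\big[\ln|f|\big]=\alpha .
\]
It remains to apply $\clp$ to \eqref{3.11} and to subtract the result from
\eqref{3.10}.
\end{proof}

{\bf 3.} We can now prove the main theorem.

\begin{Tm}\label{TmMain}
For every definite canonical system \eqref{1.1}, we have
\begin{align}\label{3.12}
\clk(H)&=\inf_{jF'=HU}\ \frac12\int_0^\infty\Big(\tr\big(U^*HU+F^*HF
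+F^{-1}jHjF^{-*}\big)-2\tau\Big)dx\\ \label{3.13}
&=\sup_P\int_0^\infty\Big(\tau\big(jHj,\,H-P'-PjHjP\big)-\tau(jHj,H)\Big)dx\\
\label{3.14}
&=\lim_{r\to\infty}\ve([0,r]).
\end{align}
Here, $F$ is invertible and locally absolutely continuous, $P$ is admissible on
$\BR_+$, and $\ve$ is given by \eqref{1.9}. The value $+\infty$ is allowed. If the
value is finite, the infimum in \eqref{3.12} and the infimum defining $\clk(H)$ are
attained. Moreover,
\begin{align}\label{3.15}
\ve(\Delta)=\cle(\Delta)\quad\text{whenever}\quad\int_\Delta H\,dx>0
\end{align}
for a compact interval $\Delta$.
\end{Tm}

\begin{proof}
Step 1. We prove \eqref{3.15}, assuming that $\Delta=[0,r]$. System \eqref{2.10}
splits into the equations
\[
(u+jv)'=-jH(u+jv),\qquad(u-jv)'=jH(u-jv).
\]
Write $W(x)=W(x,\I)$. On $[r,2r]$, where the Hamiltonian is $H(2r-x)$, the first
equation has the solution $jW(2r-x)^{-*}j$. Hence, its monodromy matrix is
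$\clm_+=jW(r)^*jW(r)$. The monodromy matrix of the second equation is
$j\clm_+^{-*}j=\clm_+^{-1}$. Thus, the eigenvalues of $\clm$ are $\nu_l^{\pm1}$,
and \eqref{3.15} follows from \eqref{2.11}.

After the substitution of $jU$ for $U$, the right-hand sides of
\eqref{3.12}--\eqref{3.14} become the three quantities in \eqref{2.12}. It remains
to show that $\clk(H)=\cle(\BR_+)$.

Step 2. Let $\vp$ be a Weyl function with $\clk(\vp)<\infty$. Fix $r$, and let
$\chi$ be the corresponding parameter in \eqref{3.2}. By \eqref{3.11},
$I-\chi^*\chi>0$ almost everywhere on $\BR$. If $\|\chi(\I)\xi\|=\|\xi\|$ for some
$\xi\neq0$, then $\chi\xi$ is constant by the maximum principle, which is a
contradiction. Hence, $\|\chi(\I)\|<1$. Since $r$ is arbitrary, $\psi(x,\I)$ defines
a solution $G>0$ of \eqref{2.8} on $\BR_+$. By \eqref{2.13}, \eqref{3.9} and the
inequality $\clk(\chi)\geq0$,
\[
\cle(\BR_+)\leq\int_0^\infty V(G^{-1})\,dx\leq\clk(\vp).
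\]

Step 3. Let $G$, $\wh G$ be the solutions from Proposition \ref{PnPer} on $[0,r]$,
where $r$ is large. Then $jG^{-1}j$ and $j\wh G^{-1}j$ also satisfy \eqref{2.8} and
coincide at both ends. By uniqueness, $GjG=j$. Therefore, $G(r)$ corresponds to a
constant strict contraction $\chi$. Let $\vp_r$ be given by \eqref{3.2} with this
$\chi$. The matrix function \eqref{3.6} built from $\vp_r$ solves the same Riccati
equation as $G$ and has the same value at $r$, so it equals $G$. Since
$\clk(\chi)=0$, formulas \eqref{3.9} and \eqref{2.11} give
\[
\clk(\vp_r)=\cle([0,r])\leq\cle(\BR_+).
\]
Any limit point $\vp$ of $\vp_r$, as $r\to\infty$, is a Weyl function. It is
strictly contractive by \eqref{3.4}, and $\clk(\vp)\leq\cle(\BR_+)$ by Lemma
\ref{LaSchur}(i).
\end{proof}

\section{Local criterion}\label{Loc}

{\bf 1.} We return to an arbitrary pair $\{a,b\}$. In suitable variables, problem
\eqref{2.4} is convex. Indeed, if $(F,U)$ is admissible, then $S=FF^*$ and $Y=UF^*$
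satisfy
\begin{align}\label{4.1}
S'=aY+Y^*a,\qquad\cll=\tfrac12\tr\big(aYS^{-1}Y^*\big)+V(S),
\end{align}
and both terms in $\cll$ are jointly convex in $(S,Y)$. Conversely, let a locally
absolutely continuous $S>0$ and a measurable $Y$ satisfy \eqref{4.1} with a locally
summable $\cll$. Let $F$ solve $F'=aYS^{-1}F$ with the initial value $S^{1/2}$, and
put $U=YS^{-1}F$. Then $FF^*=S$, and $(F,U)$ is an admissible pair with the same
$\cll$.

This allows us to glue local minimizers. The cut-off is the one used in the IMS
localization formula \cite{CFKS}.

\begin{Tm}\label{TmLoc}
Let $h>0$ and $0=x_0<x_1<\ldots$ be such that
\begin{align}\label{4.2}
\int_{x_k}^{x_{k+1}}c(x)\,dx\geq h\qquad(k\geq0),
\end{align}
and put $\Delta_k=[x_k,x_{k+2}]$. Then
\begin{align}\label{4.3}
\frac12\sum_{k\geq0}\cle(\Delta_k)\leq\cle(\BR_+)\leq
\Big(2+\frac5{h^2}\Big)\sum_{k\geq0}\cle(\Delta_k).
\end{align}
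In particular, a canonical system satisfying \eqref{4.2} has a unique Weyl
function, its entropy is finite if and only if $\sum_k\ve(\Delta_k)<\infty$, and
\eqref{1.10} holds.
\end{Tm}

\begin{proof}
The first inequality is obtained by restricting admissible pairs to the intervals
$\Delta_k$, which cover almost every point at most twice.

Where $c>0$, the matrices $a$ and $b$ are invertible and
$a^{1/2}ba^{1/2}\geq c^2I$, that is,
\begin{align}\label{4.4}
a^{-1}\leq c^{-2}b .
\end{align}
In particular, the pair is definite on each $\Delta_k$. Let $(S_k,Y_k)$ be a
minimizer on $\Delta_k$, let $\cll_k$ be its integrand, and put $V_k=V(S_k)$. On
$[x_0,x_1]$, we set $(S,Y)=(S_0,Y_0)$. On $[x_{k+1},x_{k+2}]$, we set
\[
\vt(x)=\frac\pi2\int_{x_{k+1}}^xc\,dt\Big/\int_{x_{k+1}}^{x_{k+2}}c\,dt,
\qquad\theta=\sin^2\vt,\qquad S=(1-\theta)S_k+\theta S_{k+1},
\]
\[
Y=\wh Y+\check Y,\qquad\wh Y=(1-\theta)Y_k+\theta Y_{k+1},\qquad
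\check Y=\tfrac12\theta'a^{-1}(S_{k+1}-S_k),
\]
where $\check Y=0$ at the points with $\theta'=0$. Then $S$ is locally absolutely
continuous on $\BR_+$, and $S'=aY+Y^*a$. By convexity,
\begin{align}\nonumber
\cll&\leq V(S)+\tr\big(a\wh YS^{-1}\wh Y^*\big)+\tr\big(a\check YS^{-1}\check Y^*\big)\\
&\leq2(\cll_k+\cll_{k+1})+\tr\big(a\check YS^{-1}\check Y^*\big).\label{4.5}
\end{align}
We estimate the last term at a point where $\theta'\neq0$. With $X$ and $Z$ from
\eqref{2.2}, write
\[
(S_{k+1}-S_k)X=(S_{k+1}X-Z)-(S_kX-Z).
\]
Since $S\geq\theta S_{k+1}$ and $S\geq(1-\theta)S_k$, formula \eqref{2.2} gives
\[
\big\|S^{-1/2}(S_{k+1}-S_k)X\big\|_2^2\leq
\Big(\sqrt{\tfrac{2V_{k+1}}{\theta}}+\sqrt{\tfrac{2V_k}{1-\theta}}\Big)^2
\leq\frac{2(V_k+V_{k+1})}{\theta(1-\theta)} .
\]
We have $(\theta')^2=4\theta(1-\theta)(\vt')^2$ and $\vt'\leq\pi c/(2h)$. Together
with \eqref{4.4}, this yields
\[
\tr\big(a\check YS^{-1}\check Y^*\big)\leq\frac{(\theta')^2}{4c^2}
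\big\|S^{-1/2}(S_{k+1}-S_k)X\big\|_2^2\leq\frac{\pi^2}{2h^2}(V_k+V_{k+1}).
\]
Substituting this into \eqref{4.5} and integrating, we obtain the second inequality
in \eqref{4.3}. The last statement follows from Remark \ref{RkLP} and Theorem
\ref{TmMain}.
\end{proof}

Points satisfying \eqref{4.2} exist if and only if $c\notin L_1(\BR_+)$. Theorem
\ref{TmMain} gives a criterion without this restriction.

{\bf 2.} Next, we compare $\cle(\Delta)$ with a quantity that involves only
ordinary integrals:
\begin{align}\label{4.6}
\delta(\Delta):=\tau\Big(\int_\Delta a\,dx,\int_\Delta b\,dx\Big)
-\int_\Delta\tau(a,b)\,dx .
\end{align}
For a canonical system, the first term is the sum of the moduli of the eigenvalues
of $j\int_\Delta H\,dx$.

\begin{Pn}\label{PnAdd}
Let $\{a,b\}$ be definite on a compact interval $\Delta$, and put
$t=\cle(\Delta)+\int_\Delta\tau\,dx$. Then
\begin{align}\label{4.7}
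\cle(\Delta)\leq\delta(\Delta)\leq\E^{10t}\,\cle(\Delta).
\end{align}
\end{Pn}

\begin{proof}
By \eqref{2.2} and \eqref{2.3}, $\delta(\Delta)$ is the minimum of
$\int_\Delta V(S_0)\,dx$ over constant matrices $S_0>0$. This gives the first
inequality.

Let $(F,U)$ be a minimizer, $S=FF^*$ and $\cle=\cle(\Delta)$. Then
\[
\int_\Delta\tr(bS+aS^{-1})\,dx\leq2t,\qquad\int_\Delta\tr(U^*aU)\,dx\leq2\cle .
\]
Since $F^{-1}F'=(F^{-1}a^{1/2})(a^{1/2}U)$, we have
\begin{align}\label{4.8}
\eta:=\int_\Delta\|F^{-1}F'\|\,dx\leq2\sqrt{t\cle}\leq2t .
\end{align}
Let $F_0$ be the value of $F$ at the left end of $\Delta$, and put $B=F^{-1}F_0$.
Gronwall's inequality gives $\|B^{\pm1}-I\|\leq\E^\eta-1$. Furthermore,
\[
F_0^*X-F_0^{-1}Z=(F^*X-F^{-1}Z)+(B^*-I)F^*X-(B^{-1}-I)F^{-1}Z .
\]
In view of \eqref{2.2}, it follows that
\[
\sqrt{2V(F_0F_0^*)}\leq\sqrt{2V(S)}+(\E^\eta-1)\sqrt{2\tr(bS+aS^{-1})} .
\]
Taking the norms in $L_2(\Delta)$ and using $\E^\eta-1\leq\eta\E^\eta$, we obtain
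\[
\sqrt{2\delta(\Delta)}\leq\sqrt{2\cle}+2\sqrt t\,(\E^\eta-1)
\leq\sqrt{2\cle}\,\big(1+3t\E^{2t}\big)\leq\sqrt{2\cle}\,\E^{5t}. \qedhere
\]
\end{proof}

\begin{Cy}\label{CyAdd}
Let \eqref{4.2} hold. Then $\sum_k\delta(\Delta_k)<\infty$ implies
$\cle(\BR_+)<\infty$. If, in addition, $\sup_k\int_{\Delta_k}\tau\,dx<\infty$, the
converse is also true.
\end{Cy}

This is immediate from \eqref{4.3} and \eqref{4.7}. For canonical systems, both
assumptions can be met if $c_1/c_m$ is bounded and $c\notin L_1(\BR_+)$.

\begin{Rk}\label{RkBD}
Let $m_1=m_2=1$ and $\tr(jH)=0$. Then $\tau=2c=2\sqrt{\det H}$. For the points
$x_k$ in \eqref{1.6}, we get
$\delta(\Delta_k)=2\big(\det\int_{\Delta_k}H\,dx\big)^{1/2}-4$, and Corollary
\ref{CyAdd} turns into \eqref{1.6}.

If $\tau\in L_1(\BR_+)$ and $\clk(H)<\infty$ (for any $m$), then \eqref{4.8} holds
on $\BR_+$. Hence, the minimizer $F$ and its inverse are bounded, and so
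$H\in L_1(\BR_+)$. Thus, the Bessonov--Denisov criterion is recovered in full.
\end{Rk}

\section{Matrix string equation}\label{Str}

{\bf 1.} Let $\{a,b\}$ be a definite pair of $p\times p$ matrix functions. Consider
the system
\begin{align}\label{5.1}
y'=av,\qquad v'=-\la by .
\end{align}
For invertible $a$, it is the matrix string equation $-(a^{-1}y')'=\la by$. Put
$\la=z^2$, where $z\in\BC_+$, and
\begin{align}\label{5.2}
\Theta=\frac1{\sqrt2}\begin{bmatrix}I_p&-I_p\\I_p&I_p\end{bmatrix},\qquad
H=\Theta^*\begin{bmatrix}b&0\\0&a\end{bmatrix}\Theta,\qquad
w=\Theta^*\begin{bmatrix}y\\ v/(\I z)\end{bmatrix}.
\end{align}
Then $w$ satisfies \eqref{1.1} with $m_1=m_2=p$ and with $z$ in place of $\la$. We
say that \eqref{5.1} is in the limit point case if this canonical system has a
unique Weyl function $\vp$. By Remark \ref{RkLP}, this is so if
$c(a,b)\notin L_1(\BR_+)$.

For large $r$, let $(y,v)$ be the matrix solution of \eqref{5.1} with $y(r)=0$ and
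$v(0)=-I_p$, and put $q_r(\la)=y(0)$. The condition $y(r)=0$ corresponds to
$\chi=I_p$ in \eqref{3.2}. Therefore, in the limit point case,
\begin{align}\label{5.3}
q(\la):=\lim_{r\to\infty}q_r(\la)=\frac{\I}{z}\big(I-\vp(z)\big)\big(I+\vp(z)\big)^{-1}.
\end{align}
Integrating $(v^*y)'$, we get $q_r=\int_0^r(v^*av-\overline{\la}\,y^*by)\,dx$.
Hence, $q$ is a Herglotz function which is nonnegative for $\la<0$, and so
\[
q(\la)=q_0+\int_{[0,\infty)}\frac{d\sigma(s)}{s-\la},\qquad q_0\geq0,\quad d\sigma\geq0 .
\]
These are the usual characteristic function and spectral function of the string
\cite{KK}. We define the entropy of the string by
\begin{align}\label{5.4}
\clk_\sigma:=\ln\det q(-1)-\frac1\pi\int_0^\infty
\frac{\ln\det\big(\pi\sigma'(s)\big)}{\sqrt s\,(1+s)}\,ds .
\end{align}
The Szeg\H{o} condition for the string is the inequality $\clk_\sigma<\infty$.

\begin{Tm}\label{TmStr}
Let \eqref{5.1} be in the limit point case. Then
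\begin{align}\label{5.5}
\clk_\sigma=2\,\cle(\BR_+)=2\,\cld(\BR_+),
\end{align}
where $\cle$ and $\cld$ correspond to the pair $\{a,b\}$. In particular, Theorem
\ref{TmLoc} and Corollary \ref{CyAdd} give criteria for $\clk_\sigma<\infty$.
\end{Tm}

\begin{proof}
By \eqref{5.3}, the function $zq(z^2)$ has the imaginary part
\[
(I+\vp)^{-*}(I-\vp^*\vp)(I+\vp)^{-1}.
\]
This imaginary part equals $q(-1)$ at $z=\I$, and $\pi|t|\sigma'(t^2)$ at almost
every $t\in\BR$. Using Lemma \ref{LaSchur}(ii) and the equality
$\clp[\ln|t|]=0$, we obtain $\clk_\sigma=\clk(\vp)=\clk(H)$.

The pair $\{jHj,H\}$ is unitarily equivalent to
$\{\diag\{a,b\},\diag\{b,a\}\}$. Let $G$, $\wh G$ be the solutions from Proposition
\ref{PnPer} for $\{a,b\}$ on $[0,r]$. Then $\diag\{G,G^{-1}\}$ and
$\diag\{\wh G,\wh G^{-1}\}$ are the corresponding solutions for the block diagonal
pair, and the value of $V$ is doubled. By \eqref{2.11} and \eqref{3.15},
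$\ve([0,r])=2\cle([0,r])$. It remains to apply \eqref{3.14} and \eqref{2.12}.
\end{proof}

{\bf 2.} Let $M$ be a nonnegative $p\times p$ matrix valued Borel measure on
$\BR_+$, which is finite on bounded sets, and let $M([0,r])>0$ for some $r$. Write
$dM=\rho\,dx+dM_s$, where $M_s$ is singular. We consider the matrix Krein string
\begin{align}\label{5.6}
-y''=\la My\qquad(x\geq0),
\end{align}
where the Neumann data are taken at $x=-0$.

\begin{Tm}\label{TmKr}
The string \eqref{5.6} is in the limit point case, and
\begin{align}\label{5.7}
\clk_\sigma=\inf_F\Big\{\int_0^\infty\Big(\|F'\|_2^2
+\big\|F^{-1}-F^*\rho^{1/2}\big\|_2^2\Big)dx
+\int_{[0,\infty)}\tr\big(F^*dM_s\,F\big)\Big\},
\end{align}
where $F$ runs over invertible, locally absolutely continuous $p\times p$ matrix
functions. The infimum is attained if it is finite. If $M_s=0$, then also
\begin{align}\label{5.8}
\clk_\sigma=2\sup_P\int_0^\infty\tr\Big(\big(\rho-P'-P^2\big)^{1/2}-\rho^{1/2}\Big)dx,
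\end{align}
where $P=P^*$ is absolutely continuous and compactly supported, $P(0)=0$, and
$P'+P^2\leq\rho$.
\end{Tm}

\begin{proof}
Let $x(\xi)$ be the generalized inverse of the function
$x\mapsto x+\tr M([0,x))$. Let $a(\xi)$ and $b(\xi)$ be the densities of $I_p\,dx$
and $dM$ with respect to $dx+\tr dM$, evaluated at $x(\xi)$. In the variable $\xi$,
equation \eqref{5.6} takes the form \eqref{5.1} with $v=dy/dx$. The measures
$a\,d\xi$, $b\,d\xi$ and $\tau(a,b)\,d\xi$ are carried by $x(\xi)$ into $I_p\,dx$,
$dM$ and $\tr\rho^{1/2}\,dx$, respectively.

Two different Weyl functions would differ at some $z=\I\kappa$ with $\kappa>0$.
For the solution $w$ in \eqref{3.5}, we have $w^*jw=-2\kappa^{-1}\Re(y^*v)$. Hence,
$d\|y\|^2/dx\geq\kappa$. On the other hand, \eqref{3.5} shows that $dy/dx$ is square
summable, and so $\|y(x)\|^2=o(x)$. This contradiction proves the limit point case.

The admissible functions $F$ are exactly the invertible, locally absolutely
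continuous functions of $x$ with a locally square summable derivative, and
$U=dF/dx$ where $a\neq0$. Since
\[
\tr(\rho FF^*)+\tr\big((FF^*)^{-1}\big)-2\tr\rho^{1/2}
=\big\|F^{-1}-F^*\rho^{1/2}\big\|_2^2,
\]
the first equality in \eqref{5.5} becomes \eqref{5.7}. If $M_s=0$, we may take
$a=I_p$ and $b=\rho$, and the second equality in \eqref{5.5} becomes \eqref{5.8}.
\end{proof}

\section{Examples and applications}\label{Ex}

{\bf 1.} In \cite[Appendix B]{S20}, a canonical system with the Hamiltonian
$\vt^*\vt$, where $\vt=\begin{bmatrix}\vt_1&\vt_2\end{bmatrix}$,
$\vt J\vt^*=0$, $J=\Theta j\Theta^*$ and $\det\vt_1\neq0$, is transformed into the
equation $(\varkappa y')'=\la\omega y$ with
\[
\omega=\vt_1^*\vt_1,\qquad\varkappa^{-1}=\I\big(\vt_1^{-1}\vt_2\big)'.
\]
The normalization $\vt'J\vt^*=\I I_p$ used there means that
$\vt_1(\vt_1^{-1}\vt_2)'\vt_1^*=\I I_p$, that is, $\varkappa=-\omega$. For such
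equations, the answer is a summable version of the matrix Muckenhoupt condition.

\begin{Cy}\label{CyImp}
Let $\omega(x)>0$, and let $\omega$ and $\omega^{-1}$ be locally summable. The
equation $-(\omega y')'=\la\omega y$ satisfies the Szeg\H{o} condition if and only if
\[
\sum_{k\geq0}\Big(\tr\Big(\int_k^{k+2}\omega\,dx\int_k^{k+2}\omega^{-1}dx\Big)-4p\Big)<\infty .
\]
\end{Cy}

\begin{proof}
Here, $a=\omega^{-1}$, $b=\omega$, $c=1$ and $\tau=p$. Take $x_k=k$, and let
$s_1^2,\ldots,s_p^2$ be the eigenvalues of the product of the two integrals. By the
operator convexity of inversion, $s_l\geq2$. Moreover,
$\delta(\Delta_k)=\sum_l(s_l-2)$. Thus, $\sum_k\delta(\Delta_k)$ converges if and
only if $\sum_k\sum_l(s_l^2-4)$ does, and Corollary \ref{CyAdd} applies.
\end{proof}

In the next corollary, the eigenvalues of $\rho$ may cross in an arbitrary way.

\begin{Cy}\label{CyRho}
Let $dM=\rho\,dx$, where $\rho(x)>0$.

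{\rm(i)} If $\rho^{-1/4}$ is locally absolutely continuous, then
$\clk_\sigma\leq\int_0^\infty\|(\rho^{-1/4})'\|_2^2\,dx$.

{\rm(ii)} If $\rho$ and $\rho^{-1}$ are bounded, then $\clk_\sigma<\infty$ if and
only if
\[
\sum_{k\geq0}\int_k^{k+2}\|\rho(x)-\rho_k\|_2^2\,dx<\infty,\qquad
\rho_k:=\frac12\int_k^{k+2}\rho\,dx .
\]
\end{Cy}

\begin{proof}
For (i), take $F=\rho^{-1/4}$ in \eqref{5.7}. For (ii), apply Corollary
\ref{CyAdd} with $x_k=k$. We have
\[
2\delta(\Delta_k)=\int_k^{k+2}\big\|\rho_k^{-1/4}\big(\rho^{1/2}-\rho_k^{1/2}\big)\big\|_2^2\,dx,
\]
and the square root is bi-Lipschitz on every set of uniformly bounded and uniformly
positive matrices.
\end{proof}

{\bf 2.} There are two natural ways to extend \eqref{1.6} literally: one may use
the sum $\sum_k\delta(\Delta_k)$ with intervals of unit length with respect to
either $c\,dx$ or $\tau\,dx$. Both fail for $2\times2$ strings ($a=I_2$, $b=\rho$).

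\begin{Ee}\label{Ee1}
Let $O(x)$ be the rotation of the plane by the angle $\theta(x)$, and put
\[
\rho=O\diag\{\gamma^2,1\}O^*,\qquad F=O\diag\{\gamma^{-1/2},1\}\qquad(\gamma\geq1).
\]
Then $F^{-1}=F^*\rho^{1/2}$, and \eqref{5.7} gives
\[
\clk_\sigma\leq\int_0^\infty\Big(\big((\gamma^{-1/2})'\big)^2+2(\theta')^2\Big)dx .
\]
Thus, the Szeg\H{o} condition holds for $\gamma=(1+x)^2$ and $\theta=\ln(1+x)$.
Here $c=1$, and so $x_k=k$. The smaller eigenvalue of $\int_k^{k+2}\rho\,dx$ is
\[
\beta_2=\min_{\phi\in\BR}\int_k^{k+2}\big(\gamma^2\sin^2(\theta-\phi)
+\cos^2(\theta-\phi)\big)dx,
\]
which is of exact order $k^2$. The larger one is
$\beta_1=\int_k^{k+2}\gamma^2dx+2-\beta_2$, whence
$\sqrt{2\beta_1}\geq\int_k^{k+2}\gamma\,dx-C$ with $C$ independent of $k$. Therefore,
\[
\delta(\Delta_k)=\sqrt{2\beta_1}+\sqrt{2\beta_2}-\int_k^{k+2}(\gamma+1)\,dx\to\infty,
\]
although $\sum_k\cle(\Delta_k)<\infty$.
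\end{Ee}

\begin{Ee}\label{Ee2}
Let $\rho=\diag\{\E^{2x},(2+\sin x)^2\}$. The entropy is the sum of the entropies of
two scalar strings. For the second string and $x_k=2\pi k$, the value
$\delta(\Delta_k)$ is a positive constant. Hence, $\clk_\sigma=\infty$ by Corollary
\ref{CyAdd}.

Now define $x_k$ by $\int_0^{x_k}\tau\,dx=k$. The length $l_k$ of $\Delta_k$ is of
order $\E^{-x_k}$. Each diagonal entry $g$ of $\rho^{1/2}$ satisfies $|g'|\leq g$,
and so
\[
\Big(l_k\int_{\Delta_k}g^2dx\Big)^{1/2}-\int_{\Delta_k}g\,dx\leq
C\,l_k^2\int_{\Delta_k}g\,dx .
\]
Thus, $\delta(\Delta_k)\leq2Cl_k^2$ and $\sum_k\delta(\Delta_k)<\infty$.
\end{Ee}

\appendix

\section{Exponential type of the fundamental solution}\label{Type}

The following statement is a matrix form of the Krein--de Branges formula
(cf.\ \cite{ArD,GoKr}). Its proof uses \eqref{3.3} and \eqref{3.8}, but not
Proposition \ref{PnSum}.

\begin{Pn}\label{PnType}
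For every $r>0$, the limit
$\alpha=\lim_{y\to\infty}y^{-1}\ln|\det\clw_{11}(r,\I y)|$ satisfies
\begin{align}\label{A.1}
2\alpha=\int_0^r\big(\tau+\tr(jH)\big)dx .
\end{align}
\end{Pn}

\begin{proof}
The limit exists since $\ln|\det\clw_{11}|$ is nonnegative and harmonic in $\BC_+$.

Step 1. Replacing $H$ by $yH$ turns the point $\la=\I y$ into $\la=\I$. Take
$\chi=0$ in \eqref{3.2}. Then $\det Q(r)=|\det\clw_{11}|^{-2}$ and
$\det Q(0)\leq1$. Since $V\geq0$, formula \eqref{3.8} gives
\[
2\ln|\det\clw_{11}(r,\I y)|\geq y\int_0^r\big(\tau+\tr(jH)\big)dx .
\]

Step 2. For $\Omega\geq0$, write $\tau[\Omega]=\tau(j\Omega j,\Omega)$. Split
$[0,r]$ into $N$ equal intervals $\Delta_k$, fix $\epsilon>0$, and put
$\Omega_k=\int_{\Delta_k}H\,dx+\epsilon I$. Diagonalizing the forms $j$ and
$\Omega_k$ simultaneously, we find $T_k$ such that $T_k^*jT_k=j$ and
$T_k^*\Omega_kT_k$ is diagonal. Then $\tr(T_k^*\Omega_kT_k)=\tau[\Omega_k]$.

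Put $\wh H=T_k^*HT_k$ on $\Delta_k$. At $\la=\I y$, we have
$\clw(r,\I y)=\clw_1\cdots\clw_N$, where $T_k^{-1}\clw_kT_k$ is the final value of
the solution of
\[
Z'=yZj\wh H
\]
on $\Delta_k$ with the initial value $I$. The Hermitian part of $j\wh H$ is
$\diag\{\wh H_{11},-\wh H_{22}\}$, and the sum of its $m_1$ largest eigenvalues is
$\tr\wh H_{11}=\frac12\tr(\wh H+j\wh H)$. This sum bounds the Hermitian part of the
operator induced by $j\wh H$ on the $m_1$-th exterior power. Since
$\tr(j\wh H)=\tr(jH)$, it follows that
\[
2\ln\big\|\wedge^{m_1}\big(T_k^{-1}\clw_kT_k\big)\big\|\leq
y\Big(\tau[\Omega_k]+\int_{\Delta_k}\tr(jH)\,dx\Big).
\]
The determinant $\det\clw_{11}$ is an entry of $\wedge^{m_1}\clw$, and the matrices
$T_k$ do not depend on $y$. Letting $y\to\infty$ and then $\epsilon\to0$, we obtain
\[
2\alpha\leq\int_0^r\big(\tau[H_N]+\tr(jH)\big)dx,
\]
where $H_N$ is equal on each $\Delta_k$ to the mean of $H$ over $\Delta_k$. Finally,
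$H_N\to H$ in $L_1(0,r)$, the function $\tau[\,\cdot\,]$ is continuous, and
$0\leq\tau[\Omega]\leq\tr\Omega$. Hence,
$\int_0^r\tau[H_N]\,dx\to\int_0^r\tau\,dx$, and \eqref{A.1} follows.
\end{proof}

\end{document}
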